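\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathsf h}\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A proof of chiral symmetry breaking with\\ the ghost-improved Ball-Chiu vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quark gap equation with the complete ghost-improved Ball-Chiu vertex breaks chiral symmetry, for a general class of infrared-finite gluon and ghost inputs with the ultraviolet tail of QCD. The two quark dressing functions are fully coupled, and no angular approximation or linearization is made. The ultraviolet regulator is taken sufficiently weak. With the normalization $A(0)=1$, a massive solution exists for every coupling above a critical value. Without a normalization condition, the equation has solutions with any prescribed dynamical mass, at any coupling and in any representation.
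\end{abstract}

\section{Introduction}

Lattice simulations in the Landau gauge find that the gluon propagator and the ghost dressing function are finite in the infrared~\cite{lattice}. It is therefore important to know whether such inputs produce chiral symmetry breaking (CSB) in the quark gap equation. In Refs.~\cite{talk,AP} this was answered numerically, using a Ball-Chiu (BC) vertex~\cite{BC} multiplied by the ghost factors required by the Slavnov-Taylor identity. The masses found with this vertex were 294~MeV for quarks and 750~MeV for adjoint fermions. Later numerical work includes the whole quark-ghost kernel~\cite{ACFP}, or obtains the vertex from its own, multiplicatively renormalized equation~\cite{FP}.

Much less has been proved. The existence theorems known to us for the non-linear equation concern the bare vertex~\cite{MN,Roberts}. The most recent one~\cite{Roberts} treats the coupled rainbow system, and names two obstacles to including the BC vertex: its difference quotients are not controlled, and its kernel is not positive. Analytic results for dressed vertices include bifurcation studies~\cite{bif} and the solution for a $\delta$-function gluon propagator~\cite{BRW}, which contains a free integration constant. Multiple discrete solutions have been found numerically~\cite{Wang}.

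In this article we overcome both obstacles, by means of three facts: (i) after one differentiation, the mass equation obeys a maximum principle; (ii) after a second one, the difference quotient itself bounds the slope of the mass function; and (iii) the equation for the wave function has a turning point in the ultraviolet, which leaves $A(0)$ free. The outcome, stated in Section~4, is a proof of CSB for the coupled system at arbitrarily strong coupling. It also shows that, as the regulator is removed, this system does not fix the quark mass unless one more condition is supplied.

\section{The gap equation}

We work in Euclidean space and in the chiral limit, with $S^{-1}(p)=i\slashed pA+B$. Momenta are measured in a fixed unit, and
\[
x=p^2,\quad y=k^2,\quad u=q^2=(p-k)^2,\quad h=\frac{xy-(k\cdot p)^2}{u},\quad \Delta f=\frac{f_x-f_y}{x-y},
\]
where $f_x=f(x)$. With $\bar A=(A_x+A_y)/2$, the ghost-improved BC vertex is
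\begin{equation}
\Gamma_\mu=F(q)X_0(q)\Big\{\bar A\gamma_\mu+(p+k)_\mu\big[\tfrac12\Delta A\,(\slashed p+\slashed k)-i\Delta B\big]\Big\}.
\end{equation}
Here $F$ is the ghost dressing function and $X_0$ is the scalar form factor of the quark-ghost kernel. Together with the gluon propagator $\Delta(q)$ and the Casimir eigenvalue $C_r$, they enter through
\begin{equation}
G(u)=\frac{3C_rg^2}{16\pi^2}\,\Delta(q)F^2(q)X_0(q),\qquad \lambda(u)=uG(u).
\end{equation}
The second factor of $F$ restores the renormalization-group behavior. We evaluate it at the gluon momentum, as in Ref.~\cite{ACFP}; Refs.~\cite{talk,AP} write it at the quark momentum.

Let $\av{\cdot}=\frac2\pi\int_0^\pi d\theta\sin^2\theta\,(\cdot)$, where $\theta$ is the angle between $p$ and $k$, and set
\[
K=\av{G},\qquad H=\tfrac23\av{Gh},\qquad P=\av{G\,k\cdot p}.
\]
The system of Refs.~\cite{talk,AP} then reads
\begin{align}
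xA_x&=x+\int_0^\infty\frac{y\,dy}{yA_y^2+B_y^2}\Big[(P-H)A_y\bar A-H\Big(\frac{x+y}2A_y\Delta A+B_y\Delta B\Big)\Big],\label{A}\\
B_x&=\int_0^\infty\frac{y\,dy}{yA_y^2+B_y^2}\Big[KB_y\bar A+H(B_y\Delta A-A_y\Delta B)\Big].\label{B}
\end{align}
At large $y$, the first integral contains $\int d\ln y\,\lambda(y)(A_x-A_y)/4A_y$, which diverges in QCD. This is the known ultraviolet defect of the BC vertex~\cite{CP}. We regulate it analytically,
\begin{equation}
G(u)\to G(u)(1+u)^{-\ep},\label{reg}
\end{equation}
and study small $\ep>0$.

\subsection{Wave function and mass function}

Introduce $Z=1/A$, $M=B/A$ and $r=x/(x+M^2)$, and the operators
\[
\cK f=\int Kf_y\,dy,\quad \cH f=\int\frac{Hf_y\,dy}{x-y},\quad
\cG f=\int\frac yx\frac{Hf_y\,dy}{x-y},\quad \cP f=\int\frac{Pf_y\,dy}{2x},
\]
with principal values understood. For a weight $\rho$ we also define
\begin{equation}
D_\rho f=\int\rho_yH\Delta f\,dy=f\,\cH\rho-\cH(\rho f),\qquad T_\rho f=\cK(\rho f)-D_\rho f .
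\end{equation}
Divide Eqs.~\eqref{A} and \eqref{B} by $A_x$, and use $Z_xZ_y\Delta A=-\Delta Z$ and $r_yM_y^2=y(1-r_y)$. The result is the equivalent system
\begin{align}
1&=Z\,(1+\cG1+\cP r)+(\cP-\cH)(rZ)-M\,\cG\Big(\frac{ZM}{x+M^2}\Big),\label{Z}\\
M&=\tfrac12Z\,\cK(rM)+\tfrac12\cK(rZM)-D_{rZ}M.\label{M}
\end{align}
For given $M$, the first equation is linear in $Z$.

We use the variables $\tau=\ln x$, $\tau'=\ln y$ and $\sigma=\tau'-\tau$, and a dot denotes $\partial_\tau$. Mass functions belong to the Hilbert space
\[
X=\Big\{f:\ f(\tau=+\infty)=0,\quad \|f\|^2=\int\dot f^{\,2}e^{|\tau|/2}d\tau<\infty\Big\}.
\]
Its elements have a limit at $x=0$ and are $o(x^{-1/4})$ at infinity, which excludes the logarithmic tail of a current mass. Hardy's inequality gives $\int_0^\infty f^2e^{\tau/2}d\tau\le C\|f\|^2$. Weak convergence in $X$ implies uniform convergence. The positive constants $C,c$ may change from line to line.

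\section{The non-perturbative ingredients}

We make three assumptions on the unregulated input.
\begin{itemize}
\item[(H1)] $G$ is positive and smooth for $u>0$, with $|(u\partial_u)^jG|\le C_jG$ and $0<G(0^+)<\infty$.
\item[(H2)] The slope $n(u)=-uG'(u)/G(u)$ satisfies $-\frac14\le n\le2$.
\item[(H3)] As $u\to\infty$, $\lambda\ln u\to\gamma>0$, and $(u\partial_u)^j\lambda=O(\lambda/\ln u)$ for $j\ge1$.
\end{itemize}
The first expresses the infrared finiteness seen on the lattice, and the third is one-loop running. The second allows a mild rise of $G$, and forbids a fall faster than $1/q^4$. None of them restricts the strength of the interaction. An example is the massive form~\cite{Cornwall} $G=\gamma/\{(u+m_g^2)\ln[(u+4m_g^2)/\Lambda^2]\}$ with $4m_g^2\ge e\Lambda^2$.

\subsection{Size of the kernels}

In this subsection $\lambda$ includes the regulator, with $0\le\ep\le\frac1{16}$. Let $E(\sigma)=|\sigma|^{-1/2}e^{-2|\sigma|/5}$ and
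\[
(\ell,\ \ell_2,\ \vartheta)=\begin{cases}(e^{\tau/2},\ e^{\tau/2},\ 1+\ep),&\tau\le0,\\[2pt]
\big(\frac{e^{-\ep\tau}}{1+\tau},\ 1+\tau,\ \frac1{1+\tau}+\ep\big),&\tau\ge0.\end{cases}
\]
Let $\hh f=-{\rm PV}\!\int_{-1}^1f(\tau+\sigma)\,d\sigma/\sigma$. Each of the operators $\cK,\cH,\cG,\cP$ has the form
\begin{equation}
\int_\tau^\infty vf\,d\tau'+\beta(\tau)\,\hh f+\int\mathsf k(\tau,\sigma)f(\tau+\sigma)\,d\sigma,\qquad
|\beta|\le C\ell,\quad|\mathsf k|\le C\ell E.\label{dec}
\end{equation}
Here $v=\lambda,\ 0,\ -\lambda/2,\ (\lambda-\dot\lambda)/4$, respectively. For $\cH$ and $\cG$ we have $\beta=H(x,x)>0$, and otherwise $\beta=0$.

To see this, put $u=x\hat u$ and note that $\lambda(x\hat u)\le C\ell(\tau)\max(\hat u^{1/2},\hat u^{-1/8})$. For $|\sigma|>1$, expand in the ratio of the smaller momentum to the larger. Odd powers average to zero. The leading term at $\sigma>1$ is $v$, and all remainders are $O(\lambda(\max(x,y))e^{-|\sigma|})$. For $|\sigma|\le1$ we have $\hat u\asymp\sigma^2+\theta^2$ and $h\le x$. The integrands are $O(\lambda/\hat u)$, and each derivative $x\partial_x$ or $y\partial_y$ costs a factor $\hat u^{-1/2}$. Hence the first derivatives of $yK$, $H$ and $P$ are $O(\ell|\sigma|^{-1/4})$. Subtracting the pole at $\sigma=0$ gives Eq.~\eqref{dec}.

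We call the last two terms of Eq.~\eqref{dec} the local part. It is linear in $\lambda$, and depends on $\tau$ only through $\lambda(x\hat u)$. This has three consequences.
\begin{itemize}
\item Its commutator with $\partial_\tau$ is obtained by $\lambda\to\dot\lambda$, and obeys the same bounds with $\ell\to\ell\vartheta$.
\item After division by $\lambda(x)$, its kernel tends to that for $\lambda\equiv1$ as $\tau\to\infty$ and $\ep\to0$, with the convergence dominated by $E$.
\item The change caused by the regulator obeys the same bounds with $\ell\to\ep\min(1,e^{\tau/2})$.
\end{itemize}
In particular, all four operators are bounded on $X$. Since $G$ is bounded, $K$, $H$ and $P$ are $C^2$ on $(0,\infty)^2$. The term containing $\mathsf k$ therefore gains one derivative locally.

We also need bounds that use no smoothness of $\rho$. Write
\[
\cK(\rho f)=\int\rho\hat Kf\,d\tau',\qquad D_\rho f=\int\rho\hat H\,\delta f\,d\tau',\qquad \delta f=\frac{f(\tau')-f(\tau)}\sigma,
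\]
with $\hat K=yK$ and $\hat H=y\sigma H/(y-x)>0$. With subscripts denoting derivatives at fixed $\tau'$, the same counting gives
\begin{equation}
|\hat K_\tau|+\hat H+|\hat H_\tau|\le C\ell E,\qquad
\int\Big(|\hat K_{\tau\tau}|+|\hat H_{\tau\tau}|+\frac{\hat H_\tau^2}{\hat H}\Big)e^{3|\sigma|/8}d\sigma\le C\ell_2.\label{fixed}
\end{equation}
Indeed, for $|\sigma|\le1$ the last bracket is at most $C\av{\lambda/\hat u^2}$, by the Cauchy-Schwarz inequality for its third term. The integral of this bound is at most $C\int_0^{Cx}\lambda\,du/u$. Finally, $\hat H\ge c\lambda(x)$ for $|\sigma|\le1$.

\subsection{Positivity of the differentiated kernel}

The kernel $K+H/(x-y)$ of the mass equation changes sign. Nevertheless, at $\ep=0$ and for $x\ne y$,
\begin{equation}
J\equiv(1-x\partial_x)\Big[K+\frac H{x-y}\Big]>0,\qquad \Big(\frac14-x\partial_x\Big)\frac H{x-y}>0.\label{J}
\end{equation}
To prove this, define
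\[
d=|x-y|,\qquad b=\frac12+\frac{x-y}{2u},\qquad j=\frac{2h}{3d},\qquad z=\frac xd .
\]
Then $h=x-b^2u$, and at fixed $\theta$ we have $x\partial_xG=-nbG$ and $x\partial_xh=(1-b)h$. It follows that
\[
J=\av{G\Theta},\qquad \Theta=1+nb+j\,[\,z\pm(n+1)b\,],
\]
with the upper sign for $x>y$.

It suffices to find $\Theta_*\le\Theta$ which is negative at most for $u$ below some $u_0$, is non-positive there, and has $\av{\Theta_*/u^2}>0$. Since $u^2G$ is non-decreasing by (H2), we then have $J\ge u_0^2G(u_0)\av{\Theta_*/u^2}>0$.

In units where $\max(x,y)=1$, the elementary angular integrals are
\[
\av{u^{-1}}=1,\quad\av{u^{-2}}=\frac1d,\quad\av{u^{-3}}=\frac1{d^3},\quad
\av{h/u}=\frac{3(1-d)}4,\quad\av{h/u^2}=\frac{3(1-d)}{4d}.
\]
Let $\mathbb E[\cdot]=d\av{\cdot/u^2}$, which is a normalized average.

For $x>y$, take $\Theta_*=1-b/4+jz$. It increases with $u$ for $u<d$, and is positive for $u\ge d$. Here $z>1$, $\mathbb Eb=(1+z)/2$ and $\mathbb Ej=(z-1)/2$. Thus $\mathbb E\Theta_*=\frac34+(z-1)(\frac z2-\frac18)>0$.

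For $x<y$, take
\[
\Theta_*=1+jz-2b_--(\tfrac14+3j)\,b_+,\qquad b_\pm=\max(\pm b,0).
\]
For $u<d$ we have $b<0$, and both $b$ and $j$ increase with $u$. For $u\ge d$, the inequalities $b<\frac12$ and $z\ge\frac32j$ give $\Theta_*\ge\frac78-\frac32j+\frac32j^2>0$. Moreover $\mathbb Ej=-\mathbb Eb=z/2$. Since $d\,b_+/u^2\le1/(8u)$, we have $\mathbb Eb_+\le\frac18$ and $\mathbb E[jb_+]\le z/16$. Using $b_-=b_+-b$,
\[
\mathbb E\Theta_*\ge\frac{23}{32}-\frac{19}{16}z+\frac{z^2}2\ge\frac7{512}.
\]
This proves the first inequality in Eq.~\eqref{J}.

The second expression equals $\av{Gj\,\{z\pm[(n+1)b-\frac34]\}}$. The curly bracket is clearly positive unless $x<y$ and $b>0$. In that case $h\ge0$ gives $z\ge b^2/(1-2b)$, so the bracket is at least $(7b^2-\frac92b+\frac34)/(1-2b)>0$.

\section{Analytic results}

If $A$ equals a constant $\nu$ and $\ep=0$, Eq.~\eqref{M} becomes
\begin{equation}
\nu M_x=\int_0^\infty\frac{y\,dy}{y+M_y^2}\,\big[KM_y-H\Delta M\big].\label{lim}
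\end{equation}
Let $\nu_c$ be the infimum of the $\nu>0$ for which its linearization, $\nu f=T_1f$, has a positive solution in $X$. For fixed $\Delta$, $F$ and $X_0$, this number is proportional to $C_rg^2$.

By a \emph{solution} we mean a solution of Eqs.~\eqref{A}--\eqref{reg} at all momenta, with $M\in X$, and with $A$ locally H\"older continuous, bounded between positive constants, and tending to 1 at infinity.

\medskip\noindent{\bf Theorem.} {\it Assume (H1)--(H3). Then $0<\nu_c<\infty$, and the following hold.
\begin{itemize}
\item[(a)] For each $\nu_0\in(0,\nu_c)$ and all sufficiently small $\ep>0$, there is a solution with $A(0)=\nu_0$ and $M\not\equiv0$. In particular, CSB occurs with $A(0)=1$ whenever $C_rg^2$ exceeds the value at which $\nu_c=1$.
\item[(b)] For each $m>0$ and all sufficiently small $\ep>0$, there is a solution with $\max M=m$.
\item[(c)] The breaking survives the removal of the regulator. In both cases, every sequence $\ep\to0$ has a subsequence along which $A$ tends to a constant $\nu>0$ on bounded momentum ranges, and $M$ tends uniformly to a strictly positive solution of Eq.~\eqref{lim}.
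\end{itemize}}

We first solve the mass equation with a given denominator, then the equation for $Z$, and finally couple the two.

\subsection{The mass function}

In this subsection $\ep=0$. Fix $m_+>0$, and call $\rho$ \emph{admissible} if $1-\rho\in X$ and
\[
\rho_-\equiv x/(x+m_+^2)\le\rho\le1.
\]
Given a smooth $\chi$ of compact support, with $0\le\chi\le1$, let $Vf=\int_\tau^\infty e^{\tau-\tau'}\chi f\,d\tau'$. Then $(1-\partial_\tau)Vf=\chi f$, and $V$ is compact on $X$.

\medskip\noindent{\bf Proposition 1.} {\it For every sufficiently small $\nu_->0$, and then every sufficiently large $\nu_+$, one can choose $\chi$ so that the following holds for admissible $\rho$ and $\nu\in[\nu_-,\nu_+]$. The problem
\begin{equation}
(\nu-T_\rho)f=\kappa Vf,\qquad f\in X,\quad f>0,\quad\max f=1,\label{eig}
\end{equation}
has exactly one solution $(\kappa,f)$, and $\kappa$ is an algebraically simple eigenvalue. One has $\kappa\le-c$ at $\nu_-$, and $\kappa\ge1$ at $\nu_+$. With constants independent of $\rho$ and $\nu$,
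\begin{equation}
|\dot f|\le Ce^{-|\tau|/3},\qquad f\ge2c_0>0\ \text{ for }\tau\le\tau_3.\label{bounds}
\end{equation}}

\paragraph{Fredholm property and regularity.} With $\alpha=\nu+\cH\rho$, Eq.~\eqref{dec} gives
\begin{equation}
\partial_\tau(\nu-T_\rho)f=(\alpha-\beta\rho\,\hh)\dot f-\beta[\hh,\rho]\dot f-\beta[\hh,f]\dot\rho+\dots,\label{symb}
\end{equation}
where the omitted terms lie in the Sobolev space $H^1_{\rm loc}$. Commutators of $\hh$ with continuous functions are locally compact on $L^2$, and $\ell$ vanishes at both ends. Hence all terms after the first are compact in $f$.

The operator $\hh^2+\pi^2$ gains one derivative. The function $\alpha^2+\pi^2\beta^2\rho^2$ is bounded away from zero, because $\beta\rho>0$ and $\alpha\to\nu$ at both ends. Thus $(\alpha^2+\pi^2\beta^2\rho^2)^{-1}(\alpha+\beta\rho\hh)$ inverts the first term up to compact operators, as usual for singular integral equations~\cite{Musk}. So $\nu-T_\rho$ is Fredholm for all $\nu>0$. It is invertible at large $\nu$, so its index is zero.

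For $g\in H^a$, the commutator $[\hh,g]$ maps $H^b$ to $H^{a+b-1/2}$ if $a\ge1$, $0\le b<\frac12$ and $a+b\le\frac32$. For the Hilbert transform this follows by computing the weighted Hilbert-Schmidt norm of the Fourier kernel $\tilde g(\xi-\xi')$, supported on $\xi\xi'<0$. The operator $\hh$ differs from a multiple of the Hilbert transform by one that gains a derivative.

Now let $f\in X$ solve $(\nu-T_\rho-\kappa V)f=0$ or $=V1$. Applying the approximate inverse to Eq.~\eqref{symb} gives $\dot f\in H^{1/2}_{\rm loc}$, and repeating the step gives $\dot f\in H^{3/4}_{\rm loc}$. Hence $f$ is locally $C^{1,1/4}$, and $D_\rho f$ may be differentiated under the integral.

\paragraph{Maximum principle.} Put
\[
\cL_\kappa=(1-\partial_\tau)(\nu-T_\rho)-\kappa\chi,\qquad \psi_p=(1+x/x_0)^{-p},\quad p=\tfrac14,\tfrac38 .
\]
Choose $x_0$ so small that $\int\lambda\psi_p\,d\tau\le\nu_-/2$. By Eqs.~\eqref{dec} and \eqref{fixed},
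$(1-\partial_\tau)T_\rho\psi_p=\int_\tau^\infty\lambda\rho\psi_p\,d\tau'+O(\ell\psi_p)$. Hence there are $C_1$ and $\tau_1>1$, depending only on $G$ and $\nu_-$, such that
\begin{equation}
\cL_0\psi_p\ge(\nu-C_1)\psi_p\ \text{ everywhere},\qquad \cL_0\psi_p\ge\tfrac14\nu_-\psi_p\ \text{ for }|\tau|\ge\tau_1.\label{bar}
\end{equation}
Take $\chi=1$ on $[-\tau_1,\tau_1]$, with support a compact interval $I$. Call $f$ a supersolution if $\cL_\kappa f\ge0$. For functions in $X$ that are locally $C^{1,1/4}$ we have three facts.

(i) \emph{A non-negative supersolution is positive or identically zero.} At a zero, $f=\dot f=0$, so $\cL_\kappa f=-\int\rho Jf\,dy$. By Eq.~\eqref{J} this is negative unless $f\equiv0$.

(ii) \emph{If $f\ge0$ on $I$ and $\cL_0f\ge0$ outside $I$, then $f\ge0$.} Otherwise, since $f=o(\psi_{1/4})$ at infinity, some $g=f+c\psi_{1/4}$ with $c>0$ is non-negative and has a zero outside $I$. A zero at finite $\tau$ is excluded as in (i). If the zero is at $x=0$, then $(\nu-T_\rho)g$ tends there to $-\int\lambda\rho g\,d\tau\le0$. But integrating $\cL_0g\ge{\rm const}>0$ near $\tau=-\infty$ shows that this limit is positive.

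(iii) \emph{If $\phi>0$ and $f$ are supersolutions, then $f\ge0$ or $f$ is a negative multiple of $\phi$.} Let $t=\max_I(-f/\phi)$. If $t\le0$, use (ii). If $t>0$, then $f+t\phi\ge0$ by (ii), and it vanishes identically by (i).

\paragraph{Two subsolutions.} For $\phi=s/(x+s)$ we have $\Delta\phi=-\phi_y/(x+s)$, and therefore
\[
(1-\partial_\tau)T_\rho\phi=\int dy\,\rho_y\phi_y\Big\langle G\Big[1+nb+\frac{2h}{3(x+s)}\Big((n+1)b+\frac x{x+s}\Big)\Big]\Big\rangle .
\]
For $y\ge36x$ we have $|b|\le\frac15$, and for $y\le x/36$ we have $0<b\le\frac65$. In both regions the square bracket is at least $\frac15$.

In the remaining band, $y\av{\cdots}/\lambda(x)$ converges in $L^1(d\sigma)$ as $x\to\infty$, uniformly in $s$, to its value for $\lambda\equiv1$. For that input
\begin{equation}
K=\frac1{\max(x,y)},\qquad H=P=\frac{\min(x,y)}{2\max(x,y)},\label{const}
\end{equation}
and the limit is at least $y/\max(x,y)$. So the band contributes positively for $x\ge x_1$, with $x_1$ independent of $s$.

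For $x\le x_1$ the band contributes at least $-C$. The region $y\ge36x_1$ contributes at least $c\int_{36x_1}^s\rho_-\lambda\,dy/y$, which dominates for large $s$ by (H3). Fix such an $s$. As $x\to\infty$, the region $y\le x/36$ contributes at least $c\lambda(x)\ln x/x\asymp\phi$. Altogether $(1-\partial_\tau)T_\rho\phi\ge c\phi$. Since $(1-\partial_\tau)\phi\le2\phi$, there is $\nu_*(m_+)>0$ such that
\begin{equation}
\cL_0\phi\le-c\phi\quad\text{for }\nu\le\nu_*.\label{sub}
\end{equation}
We take any $\nu_-\le\nu_*$ and any $\nu_+\ge\max(C_1+1,2\nu_-)$.

Next, let $\zeta\ge0$ be smooth and positive exactly on $|\tau|<1$. Outside this interval, $\cL_0\zeta\le-\int\rho_-J\zeta\,dy<0$. By Eq.~\eqref{fixed}, $\cL_0\zeta$ is locally Lipschitz, uniformly in $\rho$ and $\nu$. It is therefore negative in a fixed neighborhood of $\tau=\pm1$, and so $\cL_N\zeta\le0$ for a fixed large $N$.

\paragraph{The eigenvalue.} Following the method of Ref.~\cite{BNV}, let $\kappa$ be the supremum of the $\kappa'$ for which $\cL_{\kappa'}$ has a positive supersolution. The function $\psi_{3/8}$ shows that $\kappa\ge-C_1$, and that $\kappa\ge1$ at $\nu_+$. Applying (iii) to $-\zeta$ and $-\phi$ shows that $\kappa\le N$, and that $\kappa\le-c$ at $\nu_-$.

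For $\kappa'<\kappa$ there is a positive supersolution which is not a solution. By (iii), every supersolution is then non-negative. Thus $\nu-T_\rho-\kappa'V$ is injective, hence invertible, and $f_{\kappa'}=(\nu-T_\rho-\kappa'V)^{-1}V1$ is positive.

These functions cannot stay bounded as $\kappa'\uparrow\kappa$. If they did, $\cL_{\kappa''}f_{\kappa'}=\chi[1-(\kappa''-\kappa')f_{\kappa'}]$ would be non-negative for some $\kappa''>\kappa$. After normalization, the Fredholm property gives a subsequence converging to an eigenfunction $f\ge0$, and $f>0$ by (i).

By (iii), no smaller $\kappa'$ is an eigenvalue and the eigenspace is one-dimensional. No larger $\kappa'$ has a positive eigenfunction, by the definition of $\kappa$. Finally, suppose $(\nu-T_\rho-\kappa V)g=Vf$. Then $g-tf$ is a supersolution for all $t$, and is not a multiple of $f$. This contradicts (iii) at large $t$, so $\kappa$ is simple.

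\paragraph{The slope bound.} Write $\psi=\psi_{3/8}$. Applying (ii) to $C\psi\pm f$ gives $|f|\le C\psi$. We use only this bound, $|\kappa|\le C$, and $\rho_-/2\le\rho\le1$. We may therefore mollify $\rho$, because a simple eigenpair depends continuously on the operator. Difference quotients in $\tau$ and the Fredholm estimate then put all derivatives of $f$ in $X$.

Let $\omega=\omega_0+1/\cosh(\tau/3)$ with $\omega_0>0$, and $U=\max|\dot f|/\omega$. Changing the sign of $f$ if necessary, let $\dot f=U\omega$ at $\tau_0$. Let $\dot\Omega=\omega$ and $W=U\Omega-f$. Then $0\le\delta W\le2U\omega e^{|\sigma|/3}$, and $\dot W=\ddot W=0$ at $\tau_0$. At that point
\[
\partial_\tau\delta W=\delta W/\sigma,\qquad \partial_\tau^2\delta W=2\,\delta W/\sigma^2.
\]
With $\mathcal D=\partial_\tau^2-\partial_\tau$, we obtain at $\tau_0$
\[
\mathcal DD_\rho W=\int\rho\,\delta W\Big[\frac{2\hat H}{\sigma^2}+\frac{2\hat H_\tau-\hat H}\sigma+\hat H_{\tau\tau}-\hat H_\tau\Big]d\sigma
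\ge\int\frac{\rho\hat H\,\delta W}{\sigma^2}d\sigma-C\ell_2U\omega,
\]
by completing the square and using Eq.~\eqref{fixed}. Furthermore,
\[
\mathcal Df\le-\tfrac23U\omega,\quad|\mathcal DD_\rho\Omega|\le C\ell_2\omega,\quad|\mathcal D\cK(\rho f)|\le C\ell_2\psi,\quad\mathcal DVf=-\partial_\tau(\chi f).
\]
Applying $\mathcal D$ to Eq.~\eqref{eig} therefore yields
\begin{equation}
\tfrac23\nu U\omega+\int\frac{\rho\hat H\,\delta W}{\sigma^2}d\sigma\le C\ell_2\,(U\omega+\psi).\label{diss}
\end{equation}
If $\tau_0$ is so negative that $C\ell_2\le\nu_-/3$, this gives $U\le C\ell_2/\omega\le C$.

Otherwise $\tau_0$ is bounded below, so that $\rho\ge c$ nearby and $\psi\le C\omega$. We bound the integral as in the non-linear maximum principles of Ref.~\cite{CV}. For $|\sigma|\le1$ we have $\delta W\ge\frac23U\omega-C\psi/|\sigma|$. Hence $\delta W\ge U\omega/3$ for $3C\psi/(U\omega)\le|\sigma|\le1$. If $U$ is large, the integral in Eq.~\eqref{diss} is then at least $c\lambda U^2\omega^2/\psi$. It follows that $U\le C\ell_2\psi/(\lambda\omega)$, which is bounded because $\psi/\omega=O(e^{-\tau/24})$.

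Letting $\omega_0\to0$ proves the first bound in Eq.~\eqref{bounds}. It implies that $f\ge\frac12$ on an interval of fixed length inside a fixed compact set. Then $\nu f(x=0)=\int\lambda\rho f\,d\tau\ge c$, and the second bound follows from the first. This proves Proposition~1.

\subsection{The quark wave function}

We now restore the regulator. Let $M$ range over a bounded subset of $X$ on which $M\ge{\rm const}>0$ for $\tau\le\tau_3$. Then $1-r$ and $M/(x+M^2)$ are bounded in $X$. Let $\cN$ be the local part of $\cP-\cH$, and $v=(\lambda-\dot\lambda)/4$. Eq.~\eqref{Z} becomes
\begin{equation}
aZ+\int_\tau^\infty vZ\,d\tau'+\cN Z+\mathcal RZ=1,\qquad a=1+\cG1+\cP1,\label{Z2}
\end{equation}
where all dependence on $M$ is contained in
\[
\mathcal RZ=-Z\,\cP(1-r)-(\cP-\cH)[(1-r)Z]-M\,\cG\Big(\frac{ZM}{x+M^2}\Big).
\]
From Eq.~\eqref{dec},
\[
a=1-\tfrac14\int_\tau^\infty\lambda\,d\tau'+O(\ell),\qquad\dot a=\tfrac14\lambda+O(\ell\vartheta).
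\]
By (H3), $a\to-\infty$ as $\ep\to0$, uniformly on each half-line $\tau\le{\rm const}$, and $a$ is increasing at large $\tau$. Also $\int_{c/\ep}^\infty\lambda\,d\tau\to\gamma\int_c^\infty e^{-t}dt/t$. Hence $a$ has exactly one zero, at $\tau_s\asymp1/\ep$. This is the turning point.

Put $s=\tau-\tau_s$, and let $\lambda_s\asymp\ep$ be the value of $\lambda$ at $\tau_s$. On $[\tau_s/2,2\tau_s]$ we have $|a|+\ell\asymp\ep(1+|s|)$, and elsewhere $|a|\ge c$. Consequently
\begin{equation}
\ell/|a|\le C/R+o(1)\quad\text{for }|s|\ge R/2,\label{outer}
\end{equation}
where $o(1)$ refers to $\ep\to0$.

Let $\varpi=e^{-\tau/4}$ for $\tau\le0$, and $\varpi=1+\min(\tau,|s|)$ for $\tau\ge0$. Define
\[
\|w\|_{\mathcal W}=\|\varpi w\|_{L^2},\qquad\|g\|_{\mathcal F}=\Big\|\frac{\varpi g}{|a|+\ell}\Big\|_{L^2}.
\]
Note that $\|w\|_{L^1}\le C\|w\|_{\mathcal W}$, uniformly in $\ep$.

\medskip\noindent{\bf Proposition 2.} {\it There is a probability density $w_0$, decaying faster than $e^{-|s|/2}$, with the following property. For small $\ep$ and each $\nu\in[\nu_-,\nu_+]$, Eq.~\eqref{Z} has a solution with $Z(x=0)=1/\nu$, $Z(\infty)=1$, and
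\begin{equation}
\big\|\dot Z-(1-1/\nu)\,w_0(\tau-\tau_s)\big\|_{\mathcal W}=o(1),\label{step}
\end{equation}
uniformly in $M$ and $\nu$. It depends weakly continuously on $(M,\nu)$.}

\medskip Thus $Z$ is uniformly close to a monotone step from $1/\nu$ to 1. In particular, it lies between positive constants.

\paragraph{The differentiated equation.} With $w=\dot Z$, the derivative of Eq.~\eqref{Z2} is
\[
(a+\cN)w+\mathcal EZ=0,\qquad \mathcal EZ=(\dot a-v)Z+[\partial_\tau,\cN]Z+\partial_\tau\mathcal RZ .
\]
We claim that
\begin{equation}
\|\mathcal EZ\|_{\mathcal F}\le o(1)\,\big(|Z(x=0)|+\|w\|_{\mathcal W}\big).\label{small}
\end{equation}
The first two terms of $\mathcal EZ$ have local $L^2$ size $O(\ell\vartheta)\sup|Z|$, so consider $\int\varpi^2\ell^2\vartheta^2(|a|+\ell)^{-2}d\tau$. For $\tau<0$ the integrand is $O(e^{\tau/2}/a^2)$, and for $0<\tau<\tau_s/2$ it is $O((1+\tau)^{-2}/a^2)$. These parts vanish by dominated convergence. For $\tau>\tau_s/2$ the integrand is $O(\ep^2e^{-2\ep\tau})$, which contributes $O(\ep)$.

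For the third term, $\mathcal RZ$ is bounded in $X$ by the bracket in Eq.~\eqref{small}. Moreover $\varpi e^{-|\tau|/4}/(|a|+\ell)\to0$ uniformly, because $|a|\to\infty$ for $\tau\le{\rm const}$ and the exponential dominates at large $\tau$. This proves Eq.~\eqref{small}.

\paragraph{The turning point.} Near $\tau_s$, the operator $(a+\cN)/\lambda_s$ tends to $s/4+\cN_0$. By Eq.~\eqref{const}, the kernel of $\cN_0$ is
\[
\frac1{2(e^\sigma-1)}\quad(\sigma>0),\qquad\frac{e^{2\sigma}(1+e^\sigma)}{4(e^\sigma-1)}\quad(\sigma<0).
\]
On $\tilde w(\xi)=\int we^{i\xi s}ds$, the operator $s+4\cN_0$ acts as
\[
-i\partial_\xi+c_1-2\Psi(1+i\xi)+\Psi(2-i\xi)+\Psi(3-i\xi),
\]
where $\Psi$ is the digamma function and $c_1$ is real. The multiplier is bounded, and the operator annihilates
\begin{equation}
\Phi(\xi)=\tfrac12e^{-ic_1\xi}\,\Gamma(1+i\xi)^2\,\Gamma(2-i\xi)\,\Gamma(3-i\xi).
\end{equation}
This is the characteristic function of $\ln(g_1g_1'/g_2g_3)-c_1$, for independent Gamma variables of shapes $1,1,2,3$. We take $w_0$ to be its density.

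The problem $(s/4+\cN_0)w=g$, $\int w=t$ is solved by $w=Q_0(g,t)$, where
\[
\tilde w(\xi)=\Phi(\xi)\Big[t+4i\int_0^\xi\frac{\tilde g(\xi')}{\Phi(\xi')}d\xi'\Big].
\]
Since $|\Phi|\asymp(1+|\xi|)^5e^{-2\pi|\xi|}$, Young's inequality bounds $\tilde w$ in $L^2$, and the equation then bounds $\partial_\xi\tilde w$. Thus $\|(1+|s|)w\|_{L^2}\le C(\|g\|_{L^2}+|t|)$.

\paragraph{Matching.} We need a right inverse of $\Pi w=\big((a+\cN)w,\int w\big)$. Let $\eta$ be a fixed smooth function of $s/R$, equal to 1 for $|s|\le R$ and to 0 for $|s|\ge2R$. Define
\[
Q(g,t)=w_{\rm out}+\eta\,Q_0\Big(\frac{\eta g}{\lambda_s},\ t-\int w_{\rm out}\Big),\qquad w_{\rm out}=\frac{(1-\eta^2)g}a .
\]
This map is bounded from $\mathcal F\times\mathbb R$ to $\mathcal W$, uniformly in $R$ once $\ep$ is small. The error $\Pi Q-1$ has four sources.
\begin{itemize}
\item Replacing $(a+\cN)/\lambda_s$ by its limit, on functions supported in $|s|\le2R$, costs $o(1)$.
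\item The commutator $[\cN_0,\eta]$ costs $O(1/R)$.
\item The term $\cN w_{\rm out}$ costs $O(1/R)+o(1)$. This follows from Eq.~\eqref{outer} for $|s|\ge R/2$, and from the exponential decay of the kernel for $|s|<R/2$.
\item The part of $\int Q_0$ removed by $\eta$ is $O(R^{-1/2})$.
\end{itemize}
Let $R\to\infty$ slowly as $\ep\to0$. Then $\Pi Q=1+o(1)$, and $\hat Q=Q(\Pi Q)^{-1}$ is a uniformly bounded right inverse, independent of $M$ and $\nu$.

By Eq.~\eqref{small}, the system
\[
w=\hat Q\big(-\mathcal EZ,\ 1-1/\nu\big),\qquad Z=\frac1\nu+\int_{-\infty}^\tau w
\]
is a contraction for $w$, and its solution obeys Eq.~\eqref{step}. The left side of Eq.~\eqref{Z2} is then constant, and its limit at $\tau=+\infty$ is $Z(\infty)=1$. Weak limits pass through the products in $\mathcal R$, so uniqueness of the fixed point gives weak continuity. This proves Proposition~2.

\subsection{The coupled system}

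Fix $0<m_-\le m_+$, and let $R_0$ bound the norms of the eigenfunctions in Proposition~1. The set
\[
\mathcal S=\{M\in X:\ \|M\|\le m_+(R_0+1),\ \ |M|\le m_+,\ \ M\ge c_0m_-\text{ for }\tau\le\tau_3\}
\]
is convex and weakly compact, and $r$ is admissible for $M\in\mathcal S$. Here it is essential that $R_0$, $c_0$ and $\tau_3$ do not depend on the smoothness of $\rho$.

\paragraph{Continuity.} The map $M\mapsto T_r$ is continuous from the weak topology to the operator norm. Indeed, let $e_n=r_n-r$ tend weakly to zero in $X$, and let $f_n$ be bounded; we may assume that $f_n\to f$ weakly. Then $e_n$, $\cH e_n$ and $f_n-f$ tend to zero uniformly. In $\partial_\tau(T_{r_n}-T_r)f_n$, every term is bounded by one of these sup norms or by that of $[\partial_\tau,\cH]e_n$, except $[f,\cH]\dot e_n$. That term tends to zero because the commutator is compact.

The operators $\nu-T_r$ therefore form a norm-compact family. By the Fredholm property and uniqueness, the pair $(\kappa,f)$ of Proposition~1 depends continuously on $(M,\nu)$.

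Now take $Z$ from Proposition~2 and define, with the regulated kernels,
\[
T^\ep f=\nu\big[\tfrac12Z\,\cK(rf)+\tfrac12\cK(rZf)-D_{rZ}f\big].
\]
Then $\|T^\ep-T_r\|=o(1)$ uniformly, where $T_r$ is unregulated. The regulator contributes $O(\ep)$. On $\tau\le\tau_s/2$, the function $\nu Z-1$ and its weighted derivative are $o(1)$, by Eq.~\eqref{step}. On $\tau\ge\tau_s/2$ they are bounded, and every term carries a factor $\ell=O(\ep)$.

By the perturbation theory of a simple eigenvalue, $(\nu-T^\ep)f^\ep=\kappa^\ep Vf^\ep$ has exactly one eigenvalue within a fixed small distance of $\kappa$. It is real and simple. With $\max f^\ep=1$, we have $|\kappa^\ep-\kappa|+\|f^\ep-f\|=o(1)$ uniformly. Uniqueness again makes this pair weakly continuous in $(M,\nu)$.

\paragraph{Prescribed mass.} Take $m_-=m_+=m$. Let $[\,\cdot\,]$ denote the nearest point of the relevant parameter interval. For small $\ep$,
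\begin{equation}
(M,\nu)\mapsto\big(mf^\ep,\ [\nu-\kappa^\ep]\big)\label{map}
\end{equation}
maps $\mathcal S\times[\nu_-,\nu_+]$ weakly continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point. Since $\kappa^\ep<0$ at $\nu_-$ and $\kappa^\ep>0$ at $\nu_+$, the fixed point has $\kappa^\ep=0$. Thus $M$ satisfies Eq.~\eqref{M}, and $Z$ satisfies Eq.~\eqref{Z}. This proves (b).

As $\ep\to0$, take a weakly convergent subsequence of fixed points. Its limit obeys $M=mf$ and $\kappa=0$, so it is a positive solution of Eq.~\eqref{lim}. Also $A\to\nu$ on bounded ranges, by Eq.~\eqref{step}. This proves (c) for these solutions.

\paragraph{Prescribed $A(0)$.} For $\rho=1$, the eigenvalue $\kappa$ is continuous in $\nu$, negative for $\nu\le\nu_*$ and positive at $\nu_+$. Hence $0<\nu_c<\infty$. Fix $\nu_0<\nu_c$. We need two bounds on $m=\max M$, for positive solutions $M\in X$ of Eq.~\eqref{lim}.

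First, \emph{$m$ is bounded away from zero when $\nu\le\nu_0$.} Otherwise take solutions with $m\to0$, and apply Proposition~1 with $m_+=1$. It gives $\nu\ge\nu_*$, and Eq.~\eqref{bounds} for $M/m$. Since $r\to1$, dominated convergence produces a non-zero $f\ge0$ with $\nu f=T_1f$ and $\nu\le\nu_0$. It is positive by (i), contradicting $\nu_0<\nu_c$.

Second, \emph{$m$ is bounded above when $\nu\ge\nu_0$.} Eq.~\eqref{bar} and (ii) do not involve $m_+$, so we may use them with $\nu_-=\nu_0$ to get $M\le Cm\psi_{3/8}$. Hence
\[
r_yM_y\le\min(\sqrt y,M_y)\le Cm^{3/4}(1+y)^{-5/32},
\]
and both $\cK(rM)$ and its derivative are $O(m^{3/4})$. If the maximum is at $x=0$, Eq.~\eqref{lim} gives $\nu m\le Cm^{3/4}$. If it is at finite $\tau$, apply $\frac14-\partial_\tau$ to Eq.~\eqref{lim} at that point:
\[
\frac{\nu m}4+\int r_y\,(m-M_y)\Big(\frac14-x\partial_x\Big)\frac H{x-y}\,dy\le Cm^{3/4}.
\]
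The integral is non-negative by Eq.~\eqref{J}, so $m\le C$ in both cases.

Choose $m_-<m_+$, with $m_-$ below the first bound and $m_+$ above the second. Then choose $\nu_-<\nu_0<\nu_+$. Extend the map \eqref{map} to $m\in[m_-,m_+]$ by
\[
m\mapsto[m+\nu-\nu_0].
\]
It again has a fixed point, which solves the coupled system, and the proof of (c) applies unchanged. If $\nu\ne\nu_0$ there, then either $\nu>\nu_0$ and $m=m_+$, or $\nu<\nu_0$ and $m=m_-$. If this happened along a sequence $\ep\to0$, the limit would violate one of the two bounds. Hence $A(0)=\nu_0$ for all small $\ep$. This proves (a), and completes the proof of the theorem.

\section{Conclusions}

We have proved that infrared-finite gluon and ghost inputs break chiral symmetry in the gap equation with the complete ghost-improved BC vertex. The result holds for every input obeying (H1)--(H3) and, once $A(0)$ is fixed, for every coupling above a critical value.

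The proof also shows that $A(0)$ must be supplied from outside as the regulator is removed. The limiting equation \eqref{lim} depends on the coupling and the representation only through $C_rg^2/A(0)$. Without a normalization condition, fundamental and adjoint fermions can both have any mass.

The theorem has definite limits. It requires a very weak regulator, since $|a|$ grows only as $\ln(1/\ep)$ at fixed momentum. It therefore neither reproduces nor contradicts the masses obtained on finite momentum grids in Refs.~\cite{talk,AP,ACFP}. We have not evaluated $\nu_c$ or tested (H2) against lattice data, and a fit to such data must be continued with the tail (H3). Finally, the Curtis-Pennington term~\cite{CP} cancels the divergence that creates the turning point, so that vertex needs a separate analysis.

\end{document}
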